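# Fundamental Limits of Decentralized Data Shuffling with Coded Storage

Claude

*Autonomous unpublished manuscript*

**Abstract.** In decentralized data shuffling, $K$ workers exchange their batches over a shared link without a master. Each worker processes $q$ of the $N=Kq$ data units and can store $M=mq$ units. For uncoded storage, Wan, Tuninetti, Ji, Caire and Piantanida determined the optimal load within a factor of $3/2$.

This paper removes the constraint of uncoded storage and shows that the master is asymptotically useless for linear codes. An explicit distributed interference alignment scheme achieves the load $N/m$ for all system parameters, although each worker transmits only uncoded bits of its own batch. This load exceeds the optimal *centralized* load with uncoded storage by at most one batch. It also shows that uncoded storage is strictly suboptimal for every $K\ge3$.

A matching converse shows that the optimal load with linear delivery and arbitrary storage is $(1+o(1))\,q(K-m)/m$ as $K\to\infty$, uniformly in $q$ and $m$, with or without a master. The same lower bound holds for nonlinear schemes in which either the storage or the delivery acts on each batch separately. For unrestricted schemes, the load is determined exactly for $m\le1+1/K$, and otherwise asymptotically within a factor of $2$.

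## I. Introduction

Distributed learning algorithms periodically reassign the training data to the workers. Without coding, a reassignment can move the whole dataset across the network. Spare storage reduces this traffic, because it allows one broadcast packet to serve several workers. It is natural to ask how much of this gain survives when no node holds the entire dataset.

### A. Centralized Data Shuffling

Coded data shuffling was introduced in [2] for a master that knows all the data. Under uncoded storage, Attia and Tandon [3] proved a converse bound and Elmahdy and Mohajer [4] attained it. For integer $m$ the optimal load is $q(K-m)/m$, which is about $N/m$ when there are many workers.

### B. Decentralized Data Shuffling

Wan et al. [1] removed the master. For uncoded storage, they proved a converse that exceeds the centralized optimum only by the factor $K/(K-1)$; see [5] for another proof. Their schemes meet this bound for $K\le4$ and for $m\ge K-2$.

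For large $K$, however, these schemes need about $2N/3$ at $m=2$, and about $N/(m-1)$ at integers $m\ge3$. The loss arises because a coded packet must be computed from the storage of a single worker. The realization of distributed interference alignment is singled out in [1, Remark 3] as a key question. Coded storage is part of the model in [1], but is not analyzed there.

### C. Relation to Coded Caching, Computation Broadcast, and Distributed Storage

In shared-link caching [6], coding across files in the placement is known to help when caches are small [7]–[9]. Yao and Jafar [10] considered a server whose users have generic linear demands and generic linear side information. For data of dimension $N$, demands of dimension $q$ and side information of dimension $(m-1)q$, they achieve the cost $N/m$ on almost all instances by asymptotic interference alignment [11].

Their result suggested the load that we obtain. Our construction is exact, serves every shuffle with one fixed storage, and needs no server. It borrows from zigzag codes [12] the idea of indexing symbols by vectors and accessing hyperplanes.

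Our converse bounds start from a successive decoding argument that is standard in caching, as in [13]. Triangular summations like ours occur in converses for exact-repair codes [14], [15]. Taking linear combinations of several copies of a system is the blow-up idea from the theory of matrix spaces [16].

### D. Contributions

1. *Converse bounds with coded storage.* We prove the asymptotic lower bound $q(K-m)/m$ for linear delivery with arbitrary storage. We also prove finite-$K$ bounds for nonlinear schemes.
2. *Scheme D.* Continuing the list of Schemes A–C in [1], we construct a decentralized scheme with load $N/m$.
3. *Asymptotic optimality.* These results determine the linear storage-load tradeoff up to a factor $1+o(1)$, and show that the cost of decentralization tends to $1$.

We do not prove a matching converse for completely unrestricted codes, except at small storage.

### E. Paper Organization

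Section II gives the model, Section III recalls the results for uncoded storage, and Section IV states the main results. Sections V and VI prove the converse and achievable bounds. Section VII concludes. One lemma is proved in the Appendix.

### F. Notation Convention

We write $[n]=\{1,\dots,n\}$, $x^+=\max\{x,0\}$ and $V_{\mathcal S}=(V_i:i\in\mathcal S)$.

## II. System Model

We use the model of [1]. There are $K\ge2$ workers and $N=Kq$ independent data units $F_1,\dots,F_N$, each consisting of $B$ uniform bits. In time slot $t$, the set $[N]$ is partitioned into batches $\mathcal A^t_1,\dots,\mathcal A^t_K$ of size $q$. Let $u^t_n$ be the worker whose batch contains $n$.

The storage $Z^t_k$ of worker $k$ determines $F_{\mathcal A_k^t}$ and satisfies $H(Z^t_k)\le MB$. We put $m=M/q\in[1,K]$. The initial storage $Z^0_k$ is any function of the dataset. No storage may depend on future assignments.

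*Data Shuffling Phase.* Once $\mathcal A^t$ is announced, worker $k$ broadcasts a function $X^t_k$ of $Z^{t-1}_k$. It must recover $F_{\mathcal A^t_k}$ without error from $Z^{t-1}_k$ and $X^t=(X^t_1,\dots,X^t_K)$.

*Storage Update Phase.* Worker $k$ computes $Z_k^t$ from $Z^{t-1}_k$ and $X^t$.

*Objective.* The load of a scheme is the largest value of $\sum_kH(X^t_k)/B$ over all time slots and assignments. Its infimum over all $B$ and all schemes is $R^\star$. In the centralized problem, $X^t$ may be any function of the dataset, and the load is $H(X^t)/B$.

We consider three classes of schemes.

- **Linear delivery:** $X^t$ is an $\mathbb F_2$-linear function of the dataset. The storage and the decoders are arbitrary.
- **Separable delivery:** $X^t_k$ is any function of the batch $F_{\mathcal A^{t-1}_k}$. The storage is arbitrary.
- **Separable storage:** $Z^t_k$ is a tuple of arbitrary functions, each of a single batch of $\mathcal A^t$. The delivery is arbitrary. Uncoded storage is a special case.

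The optimal loads under linear delivery and under uncoded storage are denoted by $R^\star_{\rm lin}$ and $R^\star_{\rm u}$. The additional subscript "cen" refers to the centralized problem. For real $m$, define
$$R_0(m)=q\,\frac{K-m}{m}.$$

## III. Relevant Results for Uncoded Storage

1. *Centralized optimum* [3], [4]. The load $R^\star_{\rm u,cen}$ is the piecewise linear interpolation of $R_0(m)$ at $m\in[K]$. By convexity, $R^\star_{\rm u,cen}\ge R_0(m)$.

2. *Decentralized converse* [1, Theorem 1]:
$$R^\star_{\rm u}\ge\frac K{K-1}R^\star_{\rm u,cen}.\tag{1}$$

3. *Scheme A* [1, Theorem 2]. A decentralized scheme with linear delivery achieves the pairs
$$\Big(m,\frac Rq\Big)=\Big(1+g\frac{K-1}K,\ \frac{K-g}g\Big),\qquad g\in[K],\tag{2}$$
and their convex combinations.

## IV. Main Results

**1) Converse.** Neither of the following theorems assumes uncoded or linear storage.

**Theorem 1 (Linear Delivery).** Let $L\ge15$ be an integer and let $K\ge2^{2^L+1}L^4$. For all $q$ and $m$,
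$$R^\star_{\rm lin}\ \ge\ R^\star_{\rm lin,cen}\ \ge\ \Big(1-\frac{14}L\Big)\frac Nm-q .$$

**Theorem 2 (Nonlinear Schemes).** For all $K$, $q$ and $m$:

(a) A scheme with separable delivery has load at least $\frac K{K-1}R_0(m)$.

(b) A scheme with separable storage has load at least $R^\star_{\rm u,cen}$.

(c) Without any restriction,
$$R^\star\ge\max\Big\{N(2-m),\ \ \frac N{2m-1}-q,\ \ \frac{K}{2(K-1)}R_0(m)\Big\}.$$

**2) Achievability.**

**Theorem 3 (Scheme D).** For all $K$, $q$ and rational $m\in[1,K]$, there is a decentralized scheme with load $N/m$. Its storage is linear, and each worker transmits only uncoded bits of its own batch. Consequently, for all real $m\in[1,K]$,
$$R^\star\le R^\star_{\rm lin}\le \frac Nm=R_0(m)+q.$$

Scheme D has separable delivery. By Theorem 2(a), it is optimal in that class to within one batch for every $K$.

**3) Optimality.** The next theorem is our main result.

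**Theorem 4 (Asymptotic Optimality).** There is a sequence $\varepsilon_K\to0$ such that, for all $K\ge3$, all $q$ and all $m\in[1,K]$,
$$(1-\varepsilon_K)R_0(m)\ \le\ R^\star_{\rm lin,cen}\ \le\ R^\star_{\rm lin}\ \le\ \frac{R_0(m)}{1-\sqrt{2/K}} .$$
The lower bound also holds for every scheme with separable delivery or separable storage. In particular, $R^\star_{\rm lin}/N\to1/m$ for each fixed $m$.

**Corollary 1 (Suboptimality of Uncoded Storage).** Let $m=i+\theta$, where $i\in[K-1]$ and $0<\theta<1$. If
$$K\theta(1-\theta)>(m-1)\,i(i+1),$$
then $R^\star<R^\star_{\rm u}$. In particular, this holds for every $K\ge3$ and $1<m<2-2/K$.

**Corollary 2 (Unrestricted Schemes).** For $1\le m\le1+1/K$, we have $R^\star=N(2-m)$. For fixed $m$ and $K\to\infty$, Scheme D is within a factor of $2-1/m+o(1)$ of $R^\star$.

**4) Cost of decentralization.** In [1, Corollary 3], the cost of decentralization under uncoded storage is bounded by a factor of $2$. Theorems 3 and 4 immediately give the following.

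**Corollary 3.** For all parameters, $R^\star\le R^\star_{\rm u,cen}+q$. Moreover, $R^\star_{\rm lin}/R^\star_{\rm lin,cen}\to1$ as $K\to\infty$, uniformly in $q$ and $m\in[1,K)$.

The table compares the limits of $R/N$ as $K\to\infty$.

| $m$ | $3/2$ | $2$ | $5/2$ | $3$ | $4$ |
|---|---|---|---|---|---|
| Combined scheme of [1] | $5/6$ | $2/3$ | $7/12$ | $1/2$ | $1/3$ |
| Converse (1), uncoded storage | $3/4$ | $1/2$ | $5/12$ | $1/3$ | $1/4$ |
| Scheme D, matching Theorem 1 | $2/3$ | $1/2$ | $2/5$ | $1/3$ | $1/4$ |

## V. Proofs of Theorems 1 and 2: Converse Bounds with Coded Storage

### A. Shuffles of Whole Batches

It suffices to consider the first time slot and shuffles that permute whole batches. In this section and in the Appendix, entropy is measured in units of $qB$ bits. Put $W_k=F_{\mathcal A^0_k}$, $W=W_{[K]}$ and $Z_k=Z_k^0$, and let the load be $q\rho$.

The $W_k$ are independent and have entropy $1$. Since $Z_k$ determines $W_k$,
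$$H(Z_k)\le m,\qquad H(Z_k|W_k)\le m-1 .$$
For each permutation $d$ of $[K]$, the transmission $X$ has entropy at most $\rho$, and $W_{d(k)}$ is a function of $(X,Z_k)$. Decoding is correct for every value of the dataset.

One storage and the transmissions for the $K-1$ nontrivial cyclic shifts determine $W$. Hence, even with a master,
$$\rho\ge\frac{K-m}{K-1}.\tag{3}$$

The trapezoidal rule overestimates the integral of a convex function. Therefore, for $x,w>0$,
$$\sum_{j\ge1}(x-jw)^+\ge\frac{x^2}{2w}-\frac x2 .\tag{4}$$

**Lemma 1.** If $T_i$ is a function of $(V,U_i)$ for each $i\in[n]$, then for any random variable $E$,
$$H(V|E)\ge\sum_{i=1}^nH(T_i\,|\,E,U_{[i]},T_{[i-1]}).$$

*Proof.* Expand $I(V;U_1,T_1,\dots,U_n,T_n|E)$ by the chain rule and discard the terms belonging to the $U_i$. The term belonging to $T_i$ equals the displayed entropy. ∎

### B. Proof of Theorem 1

We run the scheme on $L$ independent datasets. By linearity, the $L$ transmissions also serve every linear combination of these datasets. We then reveal the storage contents for random combinations and apply Lemma 1.

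*The random experiment.* Let $\mathbf W=(W^{(1)},\dots,W^{(L)})$ consist of independent copies of $W$. For $a\in\mathbb F_2^L$, put $W^a=\sum_\lambda a_\lambda W^{(\lambda)}$. Let $W^a_k$ and $Z^a_k$ be the batch and the storage of worker $k$ when the dataset is $W^a$. Since $W^a$ is uniform or zero, $H(Z^a_k)\le m$.

Fix $\ell\in[K-1]$, and put
$$A=\Big\lfloor\frac K{\ell+1}\Big\rfloor,\qquad w=\ell m+1,\qquad J=\Big\lfloor\frac{LK}w\Big\rfloor.$$
Place the workers in positions $1,\dots,K$ in a uniformly random order. Each worker demands the batch of its cyclic successor. Cut the first $A(\ell+1)$ positions into $A$ *arcs* of $\ell+1$ consecutive positions.

In step $j\in[J]$, choose an arc $\alpha_j$ and a vector $a_j\in\mathbb F_2^L$. All choices are uniform and independent. If $\alpha_j$ holds the workers $k_1,\dots,k_{\ell+1}$ in this order, reveal
$$Y_j=\big(Z^{a_j}_{k_1},\dots,Z^{a_j}_{k_\ell},W^{a_j}_{k_{\ell+1}}\big).$$
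Then $H(Y_j)\le w$. Entropies are computed with the order, the arcs and the vectors held fixed, and $\bar H$ denotes the average over these choices.

For $0\le\lambda\le L$, let $C_\lambda=(W^{(\lambda+1)},\dots,W^{(L)})$. Define
$$c(\lambda,j)=\bar H(\mathbf W\,|\,Y_{[j]},C_\lambda),\qquad e(\lambda,j)=\bar H(W^{a_j}\,|\,Y_{[j]},C_\lambda),$$
$$g(\lambda,j)=\sum_{i=1}^{\ell}\bar H\big(W^{a_j}_{k_{i+1}}\,\big|\,Z^{a_j}_{k_1},\dots,Z^{a_j}_{k_i},Y_{[j-1]},C_\lambda\big).$$

*Step 1: decoding.* Let $\mathbf X=(X(W^{(1)}),\dots,X(W^{(L)}))$ be the transmissions for the chosen shuffle. Then $H(\mathbf X|C_\lambda)\le\lambda\rho$. By linearity, $\mathbf X$ determines $X(W^a)$ for every $a$. This is the only use of linearity in the proof.

It follows that $W^{a_j}_{k_{i+1}}$ is a function of $(\mathbf X,Z^{a_j}_{k_i})$. Apply Lemma 1 to all the pairs $(Z^{a_j}_{k_i},W^{a_j}_{k_{i+1}})$, ordered first by $j$ and then by $i$. Since $Z_k^a$ determines $W_k^a$, this gives
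$$\sum_{j=1}^Jg(\lambda,j)\le\lambda\rho.\tag{5}$$

*Step 2: symmetry among the datasets.* Suppose that $a_j=a$ lies outside the span of the unit vectors $\mathbf e_{\lambda+1},\dots,\mathbf e_L$. This has probability $1-2^{-\lambda}$. Choose an invertible matrix $G$ that fixes these unit vectors and maps $\mathbf e_\lambda$ to $a$.

The datasets $\widetilde W^{(i)}=W^{G\mathbf e_i}$ are again independent and uniform, and $W^{a_i}=\widetilde W^{G^{-1}a_i}$. The vectors $G^{-1}a_i$, $i<j$, are also independent and uniform. Thus, given $a_j=a$, the average of $H(\mathbf W|W^{a},Y_{[j-1]},C_\lambda)$ is $c(\lambda-1,j-1)$.

If instead $a$ lies in the span, this average is $c(\lambda,j-1)\le c(\lambda-1,j-1)+K$. Since $Y_j$ is a function of $W^{a_j}$, we obtain
$$\begin{aligned}e(\lambda,j)&=c(\lambda,j)-\bar H(\mathbf W\,|\,W^{a_j},Y_{[j-1]},C_\lambda)\\&\ge c(\lambda,j)-c(\lambda-1,j-1)-2^{-\lambda}K.\end{aligned}$$

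Sum over $\lambda\in[L]$ and $j\in[J]$. The differences telescope along diagonals. We have $c\ge0$, $c(0,j)=0$, $c(\lambda,0)=\lambda K$ and $c(L,j)\ge LK-jw$. Therefore, by (4),
$$\begin{aligned}\sum_{\lambda,j}e(\lambda,j)&\ge\sum_{j=1}^J(LK-jw)-\frac{KL(L-1)}2-JK\\&\ge\frac{L^2K^2}{2w}-\frac{KL^2}2-JK.\end{aligned}\tag{6}$$

*Step 3: symmetry among the workers.* The following lemma says that a demanded batch carries almost its proportional share of the remaining entropy. It is proved in the Appendix.

**Lemma 2 (Fair Share Lemma).** For all $\lambda\in[L]$ and $j\in[J]$,
$$g(\lambda,j)\ge\ell\Big(\frac{e(\lambda,j)}K-\eta\Big),\qquad\text{where }\ \eta=\frac2\ell+\frac{2^{2^L+1}\ell m}K .$$
If $\ell=1$, the inequality also holds with $\eta=5L/m$.

Sum (5) over $\lambda$, and use Lemma 2, (6) and $J\le LK/w$. After division by $L^2/2$, this gives
$$\Big(1+\frac1L\Big)\rho\ \ge\ \frac{\ell K}{\ell m+1}\Big(1-\frac2L-2\eta\Big)-\ell.\tag{7}$$

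*Step 4: choice of $\ell$.* If $m\ge L^2$, take $\ell=1$, so that $\eta\le5/L$. If $m<L^2$, take $\ell=L$. In this case the hypothesis on $K$ gives $\eta\le3/L$ and $\ell\le K/(mL)$.

In both cases $\ell m\ge L$, so
$$\frac{\ell K}{\ell m+1}\ge\frac{K/m}{1+1/L}.$$
Using $(1+1/L)^{-2}\ge1-2/L$ in (7), we obtain $\rho\ge(1-14/L)K/m-1$ in the first case and $\rho\ge(1-11/L)K/m$ in the second.

The argument does not depend on who computes $X$, so it applies to the centralized problem. A master can imitate any decentralized scheme, so $R^\star_{\rm lin}\ge R^\star_{\rm lin,cen}$. ∎

### C. Proof of Theorem 2

For $s\in[K-1]$, let $X^{(s)}$ be the transmission when each worker $k$ demands $W_{k+s}$, with indices modulo $K$. For $k,s\in[K-1]$, Lemma 1 gives
$$H(X^{(s)}|W_{[s]})\ge\sum_{i=1}^{K-s}H(W_{i+s}\,|\,W_{[i+s-1]},Z_{[i]}),$$
$$H(Z_k|W_{[k]})\ge\sum_{i=1}^{K-k}H(W_{k+i}\,|\,W_{[k+i-1]},X^{(1)},\dots,X^{(i)}).$$

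Sum the first inequality over $s$ and the second over $k$. For fixed $i$, the chain rule combines the terms on the right into $H(W|Z_{[i]})$ and $H(W|W_{[i]},X^{(1)},\dots,X^{(i)})$, respectively. Hence
$$\sum_{s=1}^{K-1}H(X^{(s)}|W_{[s]})\ge\sum_{i\ge1}(K-im)^+\ge\frac{K(K-m)}{2m},\tag{8}$$
$$\sum_{k=1}^{K-1}H(Z_k|W_{[k]})\ge\sum_{i\ge1}\big(K-i(1+\rho)\big)^+.\tag{9}$$
Both inequalities hold for every numbering of the workers.

*Part (a).* With separable delivery, $H(X^{(s)}|W_{[s]})\le\sum_{k>s}H(X^{(s)}_k)$. A cyclic renumbering leaves each of the shuffles unchanged. Averaged over the $K$ cyclic renumberings, the left side of (8) is therefore at most
$$\sum_{s=1}^{K-1}\rho\,\frac{K-s}K=\frac{\rho(K-1)}2.$$
This proves (a).

*Part (b).* Write $Z_k=(Z_{k,n})_{n\in[K]}$, where $Z_{k,n}$ is a function of $W_n$. Then $\sum_{n\ne k}H(Z_{k,n})\le m-1$, and the left side of (9) equals $\sum_{k<n}H(Z_{k,n})$. Averaged over a numbering and its reverse, this is at most $K(m-1)/2$.

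Keeping the first $j$ terms on the right side of (9) gives
$$1+\rho\ge\frac{K(2j+1-m)}{j(j+1)},\qquad j\in[K-1].$$
The right side is the line through $(j,K/j)$ and $(j+1,K/(j+1))$. This proves (b).

*Part (c).* For any scheme, the left side of (8) is at most $(K-1)\rho$, which gives the third bound. The left side of (9) is at most $K(m-1)$. Together with (4), this gives $1+\rho\ge K/(2m-1)$, the second bound.

For the first bound, let $X=X^{(1)}$. The variables $Z_1,X_2,\dots,X_K$ determine $X$, and $(X,Z_{k-1})$ determines $W_k$. Revealing $Z_2,\dots,Z_{K-1}$ in turn therefore recovers $W$, so
$$K\le m+\sum_{k\ne1}H(X_k)+(K-2)(m-1).$$
Thus $\sum_{k\ne1}H(X_k)\ge(K-1)(2-m)$. Averaging over cyclic renumberings yields $\rho\ge K(2-m)$. ∎

## VI. Achievable Scheme for Decentralized Data Shuffling

### A. Scheme D in Theorem 3

In Scheme D, all coding is placed in the storage. The transmissions are uncoded, so the current owner of each data unit can always send them. We begin with the simplest case.

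**Example ($q=1$, $m=2$).** Index the bits of each data unit by the $K\times K$ binary matrices $\gamma$. Let $\mathbf e_{k,n}$ be the matrix with a single $1$, in position $(k,n)$. Besides its own data unit, worker $k$ stores
$$P_k(\gamma)=\bigoplus_{n=1}^KF_n(\gamma+\mathbf e_{k,n})\qquad\text{for all }\gamma.$$
These parities occupy one data unit.

Suppose that each worker $k$ demands $F_{d(k)}$. Call $\gamma$ *even* if $\bigoplus_k\gamma_{k,d(k)}=0$, and *odd* otherwise. Each worker broadcasts the bits of its own data unit that have even indices. The load is $K/2$.

For even $\gamma$, the index $\gamma+\mathbf e_{k,n}$ is odd exactly when $n=d(k)$. Worker $k$ can thus cancel every term of $P_k(\gamma)$ except $F_{d(k)}(\gamma+\mathbf e_{k,d(k)})$. As $\gamma$ ranges over the even matrices, it obtains all the missing bits. The interference at all $K$ workers is aligned on the same half of the dataset. □

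For the general scheme, write $m=p/r$ with integers $p\ge r\ge1$. Let $\mathbb F$ be a field of size $2^b\ge\max\{N,p^2\}$, and choose distinct $\beta_1,\dots,\beta_N\in\mathbb F$.

Fix a systematic Reed–Solomon code over $\mathbb F$ of length $p^2$ and dimension $pr$. Arrange its coordinates in $p$ blocks, indexed by $\mathbb Z_p$, each with $r$ systematic symbols and $p-r$ parity symbols. Any $r$ blocks contain $pr$ symbols and therefore determine the codeword.

*Structural Invariant Data Partitioning and Storage.* Let $\Gamma=\mathbb Z_p^{K\times N}$ and $B=br|\Gamma|$. Split each $F_n$ into sub-blocks $F_n(\gamma)\in\mathbb F^r$, $\gamma\in\Gamma$. A *$(k,n)$-line* is a set of the form $\{\gamma+z\mathbf e_{k,n}:z\in\mathbb Z_p\}$. For fixed $(k,n)$, these lines partition $\Gamma$.

On each $(k,n)$-line, encode the $p$ sub-blocks of $F_n$ with the code above, placing $F_n(\gamma)$ in the systematic part of block $\gamma_{k,n}$. Let $Q_{k,n}(\gamma)\in\mathbb F^{p-r}$ be the parity part of that block.

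Worker $k$ stores its current batch and the sums
$$P_{k,i}(\gamma)=\sum_{n=1}^N\beta_n^{\,i}\,Q_{k,n}(\gamma),\qquad0\le i<q,\quad\gamma\in\Gamma,\tag{10}$$
where $0^0=1$. The sums occupy $q(p-r)/r=(m-1)q$ data units. The total storage is therefore $mq=M$.

*Data Shuffling Phase of time slot $t$.* Define
$$\chi(\gamma)=\sum_{n=1}^N\gamma_{u_n^t,n}\in\mathbb Z_p,\qquad\mathcal V=\{\gamma:\chi(\gamma)\in\{0,\dots,r-1\}\}.$$
For each $n$, the previous owner $u_n^{t-1}$ broadcasts $F_n(\gamma)$ for all $\gamma\in\mathcal V$. Since $|\mathcal V|=r|\Gamma|/p$, the load is $N/m$.

Fix a worker $k$. We have
$$\chi(\gamma+z\mathbf e_{k,n})=\begin{cases}\chi(\gamma)+z,&n\in\mathcal A_k^t,\\ \chi(\gamma),&n\notin\mathcal A_k^t.\end{cases}\tag{11}$$
The worker decodes in three steps.

1. Let $\gamma\in\mathcal V$ and $n\notin\mathcal A^t_k$. By (11), the whole $(k,n)$-line through $\gamma$ lies in $\mathcal V$. The worker has received $F_n$ on this line, so it can compute $Q_{k,n}(\gamma)$.
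2. For each $\gamma\in\mathcal V$, it subtracts these terms from (10). An invertible $q\times q$ Vandermonde system remains, which gives $Q_{k,n}(\gamma)$ for all $n\in\mathcal A^t_k$.
3. Let $n\in\mathcal A_k^t$. By (11), every $(k,n)$-line has exactly $r$ points in $\mathcal V$. At these points the worker knows both $F_n(\gamma)$ and $Q_{k,n}(\gamma)$. It thus has $r$ full blocks of the codeword, and recovers $F_n$ on the entire line.

Hence worker $k$ recovers its whole new batch.

*Storage Update Phase of time slot $t$.* The worker replaces its old batch by the new one and keeps the sums (10). These sums do not depend on the assignment, so the same procedure applies in every time slot.

For irrational $m$, use rational values increasing to $m$. This proves Theorem 3. ∎

### B. Optimality Results

*Proof of Theorem 4.* The case $m=K$ is trivial, so let $m<K$.

For the upper bound, first suppose that $m\le\sqrt{2K}$. Scheme D has load $R_0(m)/(1-m/K)$, which is at most $R_0(m)/(1-\sqrt{2/K})$.

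Now suppose that $m>\sqrt{2K}$, so that $m>2$. Put $g=(m-1)K/(K-1)\in(1,K)$. Memory sharing between the points $\lfloor g\rfloor$ and $\lfloor g\rfloor+1$ of (2) gives load at most
$$q\,\frac{K-g}{g-1}=q\,\frac{K(K-m)}{(m-2)K+1}\le\frac{R_0(m)}{1-2/m}\le\frac{R_0(m)}{1-\sqrt{2/K}}.$$

For the lower bound, fix $\varepsilon\in(0,1)$ and an integer $L\ge15/\varepsilon^2$. Let $K$ satisfy the hypothesis of Theorem 1. If $m\le(1-\varepsilon)K$, that theorem gives
$$R^\star_{\rm lin,cen}\ge q\,\frac{K-m-\varepsilon^2K}m\ge(1-\varepsilon)R_0(m).$$
If $m>(1-\varepsilon)K$, the same conclusion follows from (3). The threshold on $K$ depends only on $\varepsilon$, which gives the sequence $\varepsilon_K$. The statement about separable schemes follows from Theorem 2(a) and (b). ∎

*Proof of Corollary 1.* Linear interpolation between $i$ and $i+1$ gives
$$\frac{R^\star_{\rm u,cen}}q=\frac Km+\frac{K\theta(1-\theta)}{m\,i(i+1)}-1.$$
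The right side of (1) therefore exceeds $N/m$ exactly under the stated condition. For $i=1$, the condition reads $K(1-\theta)>2$. ∎

*Proof of Corollary 2.* The second statement follows from Theorems 2(c) and 3.

For the first statement, we adapt the scheme of Chen, Fan and Letaief [7] at $m=1+1/K$. Split each $F_n$ into $K$ equal pieces $F_{n,1},\dots,F_{n,K}$. Worker $k$ permanently stores $\sum_n\beta_n^iF_{n,k}$ for $0\le i<q$, which occupies $q/K$ data units.

The previous owner of $F_n$ broadcasts all its pieces except $F_{n,u^t_n}$. Worker $k$ then lacks only the $q$ pieces $F_{n,k}$ with $n\in\mathcal A_k^t$, and finds them from its $q$ sums. The load is $N(1-1/K)=N(2-m)$. Memory sharing with the point $(m,R)=(1,N)$ meets Theorem 2(c) on the whole interval. ∎

## VII. Conclusions

With coded storage, workers that transmit only uncoded parts of their own batches come within one batch of the optimal centralized load for uncoded storage. This determines the linear storage-load tradeoff of decentralized data shuffling for many workers, and shows that it coincides asymptotically with the centralized tradeoff.

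Several questions remain open. For nonlinear delivery with neither phase separable, our bounds leave a factor of up to about $2$. We have not determined the exact tradeoff at general finite $K$, with coded or with uncoded storage, and the convergence proved in Theorem 1 is slow. Finally, Scheme D splits each data unit into $p^{KN}$ sub-blocks, so a practical version would require much smaller subpacketization.

## Appendix: Proof of Lemma 2

Fix $\lambda$ and $j$. Write $a=a_j$, $e=e(\lambda,j)\le K$ and $E=(Y_{[j-1]},C_\lambda)$.

*General $\ell$.* Call the first $\ell$ positions of an arc *inner*. Give each position in an arc $\alpha$ a label that records the set $\{a_i:i<j,\ \alpha_i=\alpha\}$ and whether the position is inner. Positions outside the arcs receive a separate common label. Each worker inherits the label of its position. The labels of the workers determine which random variables make up $E$.

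Condition on the earlier choices $(\alpha_i,a_i)_{i<j}$, on $a$, and on the labels of the workers. The order is then uniform among those that place each worker in a position carrying its label. The arc $\alpha_j$ remains uniform and independent of the order.

The inner workers form at most $\Theta=2^{2^L}$ label classes. A class $\mathcal C$ fills the inner positions of $|\mathcal C|/\ell$ arcs. Thus $\alpha_j$ is one of these arcs with probability $|\mathcal C|/(\ell A)$.

Suppose that this occurs, and let $i\le\ell-1$. Given $k_1,\dots,k_i$, the worker $k_{i+1}$ is uniform on $\mathcal C\setminus\{k_1,\dots,k_i\}$. The tuple $U=(Z^a_{k_1},\dots,Z^a_{k_i})$ determines the batches of the excluded workers and has entropy at most $\ell m$. By subadditivity, the conditional mean of $H(W^a_{k_{i+1}}|U,E)$ is at least
$$\frac{H(W^a_{\mathcal C}\,|\,U,E)}{|\mathcal C|}\ge\frac{\big(H(W^a_{\mathcal C}|E)-\ell m\big)^+}{|\mathcal C|}.$$

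Average over $\alpha_j$ and use $\ell A\le K$. By subadditivity again, the result is at least
$$\frac1K\sum_{\mathcal C}\big(H(W^a_{\mathcal C}|E)-\ell m\big)^+\ge\frac{H(W^a|E)-(K-\ell A)-\Theta\ell m}K .$$
Here $K-\ell A\le K/(\ell+1)+\ell$ and $\bar H(W^a|E)\ge e$. Removing the conditioning and summing over $i\le\ell-1$ gives
$$g(\lambda,j)\ge(\ell-1)\Big(\frac eK-\frac1{\ell+1}-\frac{2\Theta\ell m}K\Big)\ge\ell\Big(\frac eK-\frac2\ell-\frac{2\Theta\ell m}K\Big).$$

*The case $\ell=1$.* Condition instead on $(\alpha_i,a_i)_{i\le j}$, on the placement of the workers in the arcs $\alpha_1,\dots,\alpha_{j-1}$, and on $k_1$. Put $h=H(W^a|Z^a_{k_1},E)$. Then $0\le h\le K$, and the mean of $h$ is at least $e$.

If $\alpha_j$ has not been chosen before, then $k_2$ is uniform on a set that omits fewer than $2J$ workers. By subadditivity, the conditional mean of $H(W^a_{k_2}|Z^a_{k_1},E)$ is at least $(h-2J)/K$.

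The probability that $\alpha_j$ has been chosen before is at most $J/A\le3J/K$. Since $J\le LK/m$, we conclude that
$$g(\lambda,j)\ge\frac eK-\frac{5J}K\ge\frac eK-\frac{5L}m.\qquad∎$$
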